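\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\intercal}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}

\title{Nearly Optimal Asymmetric\\Quantum Codes in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asymmetric quantum code (AQC) has a distance $d_x$ for bit-flips and a larger distance $d_z$ for the more frequent phase-flips. We determine, up to one logarithmic factor in $d_x$, which parameters are possible when the stabilizer is generated locally on a planar grid. The shortest such code with $k$ logical qudits has length of order $kd_x^2+k\sqrt{d_z}+d_z$. In particular, there are local codes on $n$ qubits with $d_z=\Omega(n)$ and, at the same time, $d_x=\Omega(\sqrt n/\log n)$. Every local CSS or CSS-like code needs length $\Omega(kd_x^{3/2}d_z^{1/2}+d_xd_z)$, so these constructions are polynomially far from optimal.

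The codes come from a constant-depth circuit that can be applied to any planar local stabilizer code after adding four qudits per site. Under independent biased noise, their logical error exponent is governed, up to a logarithmic loss, by the rate of the rarer error type.
\end{abstract}

\section{Introduction}\label{sec:intro}

In many physical qubits, phase-flips ($Z$-errors) are far more likely than bit-flips ($X$-errors)~\cite{IM07}. \emph{Asymmetric quantum codes} (AQCs) are meant to turn this imbalance into savings. In the model of Wang \textit{et al.}~\cite{WFLX10}, an $[[n,k,d_z/d_x]]_q$-code detects every error made of fewer than $d_x$ bit-flips together with fewer than $d_z$ phase-flips. The basic question is what it costs to raise $d_z$ above $d_x$.

Most known AQCs come from the CSS construction. Ezerman, Jitman, Ling, and Pasechnik~\cite{EJLP13} enlarged it to the \emph{CSS-like} constructions, compared the resulting codes with upper bounds, and asked how these constructions relate to general stabilizer AQCs. We study the cost of $d_z$ and the power of CSS-like codes under a common hardware constraint: the qudits lie in a plane, and each check involves only nearby qudits.

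For such local codes, Bravyi, Poulin, and Terhal~\cite{BPT10} proved that $kd^2=O(n)$ in the quantum case and $k\sqrt d=O(n)$ in the classical case. Surface codes attain the first bound, and the second is also attainable~\cite{Bas23,LWH23}. A local AQC must obey the first bound with $d=d_x$ and the second with $d=d_z$. Rectangular surface codes are far from meeting both, since they have $d_xd_z=\Theta(n)$.

Much work has gone into adapting surface codes to biased noise by local Clifford operations. Examples are the XY code~\cite{TBF18,Tuc19}, the XZZX code~\cite{XZZX21,Xu23}, and random Clifford deformations~\cite{Dua24,Das26}. Some of these codes have distance $\Theta(n)$ against \emph{pure} phase-flip errors. This protection can be fragile: in the XY code, one error of another type and $O(\sqrt n)$ phase-flips already form a logical operator~\cite{Hig23}. We know of no earlier planar local family for which $d_xd_z/n$ was proved to be unbounded.

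Our results are as follows.
\begin{enumerate}
\item Every planar local stabilizer code of distance $d$ can be turned, at constant overhead and with the same $k$, into a local AQC with $d_x=\Omega(d/\log d)$ and $d_z=\Omega(\min\{n,d^4\})$ (Theorem~\ref{thm:wire}).
\item Hence a single code can meet the classical bound of~\cite{BPT10} and, up to a logarithm, the quantum bound. For $d_x\le d_z$, the least length $n$ of a local stabilizer AQC satisfies
\begin{align*}
n&=\Omega\big(kd_x^2+k\sqrt{d_z}+d_z\big),\\
n&=O\big(kd_x^2(1+\log_q d_x)^2+k\sqrt{d_z}+d_z\big)
\end{align*}
(Theorems~\ref{thm:stab} and~\ref{thm:main}).
\item Local CSS-like codes require $n=\Omega(kd_x^{3/2}d_z^{1/2}+d_xd_z)$ (Theorem~\ref{thm:css}). In the plane they are therefore polynomially weaker than stabilizer AQCs, whichever subfield and inner product are used.
\item Suppose that bit-flips and phase-flips have probabilities $p_x=p_z^{\lambda}$ and $p_z$. Our codes fail with probability at most $2n\,p_x^{\Omega(\sqrt n/\log 2\lambda)}$. No local stabilizer code does better than $p_x^{O(\sqrt n)}$, and no local CSS code does better than $p_x^{O(\sqrt{n/\lambda})}$ (Theorem~\ref{thm:noise}).
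\end{enumerate}

Section~\ref{sec:prelims} collects what is needed on stabilizer codes and locality. The construction is in Section~\ref{sec:wire} and the bounds are in Section~\ref{sec:bounds}. Section~\ref{sec:good} derives the nearly optimal codes, and Section~\ref{sec:noise} treats random noise. Section~\ref{sec:conclude} lists open problems. Two appendices contain the proofs of a standard geometric lemma and of a counting lemma.

\section{Preliminaries}\label{sec:prelims}

Let $q=p^e$ with $p$ prime, let $\Tr$ be the trace from $\F_q$ to $\F_p$, and let $\wt$ be the Hamming weight.

\subsection{Asymmetric Stabilizer Codes}

We identify the error $X(a)Z(b)$ with $(a|b)\in\F_q^{2n}$. Orthogonality refers to the form
\[
\langle(a|b),(a'|b')\rangle=\Tr(a\cdot b'-b\cdot a').
\]
Every additive subgroup $S$ satisfies $|S||S^\perp|=q^{2n}$ and $(S^\perp)^\perp=S$. If $S\subseteq S^\perp$, then $S$ defines a \emph{stabilizer code} of dimension $q^k=q^n/|S|$, which we also call $S$. We always assume that $k>0$.

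The elements of $S^\perp\setminus S$ are the \emph{logical operators}. They are exactly the errors that the code fails to detect~\cite{KKKS06}. The cosets of $S$ in $S^\perp$ are called \emph{classes}. The \emph{distance} $d$ is the least number of qudits on which a logical operator is nonzero. For stabilizer codes, the definition of an AQC in~\cite{WFLX10,EJLP13} reads as follows.

\begin{definition}
The code $S$ has parameters $[[n,k,d_z/d_x]]_q$ if every logical operator $(a|b)$ satisfies $\wt(a)\ge d_x$ or $\wt(b)\ge d_z$.
\end{definition}

Clearly $d\ge\min\{d_x,d_z\}$. A vector $(a|0)$ is of \emph{$X$-type}, and a vector $(0|b)$ is of \emph{$Z$-type}. The group $\mathcal Z$ of all $Z$-type vectors equals its own dual. Thus $\mathcal Z\cap S^\perp=(\mathcal Z+S)^\perp$, which gives
\begin{equation}\label{eq:ztype}
|\mathcal Z\cap S^\perp|=q^k\,|\mathcal Z\cap S|.
\end{equation}
So exactly $q^k$ classes contain a $Z$-type vector. The same holds for $X$-type vectors.

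Each construction in~\cite{EJLP13} takes nested additive codes $D\subset C$ and spans the uniform superpositions over the cosets of $D$ in $C$. The stabilizer is then a direct sum of an $X$-type group and a $Z$-type group. We call every $S$ with this property \emph{CSS-like}. Equivalently, $(a|b)\in S$ implies $(a|0)\in S$ and $(0|b)\in S$.

The next lemma is the usual first step in writing a stabilizer code as a graph code~\cite{Sch02}.

\begin{lemma}\label{lem:normal}
By applying a form-preserving additive bijection to each qudit separately, any stabilizer code can be brought to one that contains no nonzero $Z$-type vector.
\end{lemma}
\begin{IEEEproof}
Expand the entries of $a$ in a basis of $\F_q$ over $\F_p$ and those of $b$ in the dual basis. The form becomes the standard symplectic form on $\F_p^{2en}$. Let $I$ be an information set of the $\F_p$-linear code $\{a:(a|b)\in S\}$. Apply $(a_i,b_i)\mapsto(b_i,-a_i)$ for every $i\notin I$.

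Suppose that $(a|b)\in S$ becomes $Z$-type. Then $a$ vanishes on $I$, so $a=0$, and $b$ is supported in $I$. Now $b$ is orthogonal to the $X$-parts of all elements of $S$, and these take arbitrary values on $I$. Hence $b=0$.
\end{IEEEproof}

\subsection{Local Codes in the Plane}

The points of the grid $\{1,\dots,L\}^2$ are called \emph{sites}.

\begin{definition}
A stabilizer code is \emph{$\nu$-local} if its qudits are placed on such a grid, at least one and at most $\nu$ at each site, and $S$ is generated by vectors that are each supported in a $2\times2$ square of sites.
\end{definition}

Any bounded interaction range reduces to this case by merging blocks of sites. Note that $L^2\le n\le\nu L^2$. Implied constants in $O$, $\Omega$, and $\Theta$ depend only on $\nu$. They never depend on $q$.

Distances between sites are taken in the maximum norm. Sites at distance $1$ are adjacent, and this defines connected sets and components. For a set $M$ of sites, $M^{+t}$ is the set of sites within distance $t$ of $M$. We call $M$ \emph{correctable} if it supports no logical operator.

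Let $\Sigma_t$ be the set of sites having a coordinate divisible by $t$. For a $\nu$-local code of distance $d$, put
\[
\ell=\lfloor (d-1)/(4\nu)\rfloor .
\]
If $\ell\ge1$, then $\ell<d\le8\nu\ell$. If $\ell\ge 2$, let $J$ be the set of sites of $\Sigma_\ell$ within distance $1$ of a point of $(\ell\Z)^2$. The following facts are versions of results in~\cite{BT09,BPT10,HP12}.

\begin{lemma}\label{lem:local}
Let $S$ be $\nu$-local of distance $d$ and let $g\in S^\perp$.
\begin{enumerate}[$i)$]
\item If $g$ is supported in $M$, then its restriction to each component of $M$ lies in $S^\perp$.
\item If $M$ is correctable, then some $h\in S$ supported in $M^{+1}$ agrees with $g$ on $M$.
\item Every set of diameter less than $\ell$ is correctable. In particular, $\ell<L$ and $d=O(L)$.
\item If $\ell\ge2$, then $\Sigma_\ell\setminus J$ is correctable. Moreover, for every $M$, at most $q^{2\nu|J\cap M^{+\ell}|}$ classes contain a vector supported in $M$.
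\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\section{The Wire Construction}\label{sec:wire}

This section is devoted to the following result.

\begin{theorem}\label{thm:wire}
For every $\nu$ there is a constant $c>0$ with the following property. Let $S_0$ be a $\nu$-local $q$-ary code of distance $d$ on the $L\times L$ grid, and let $1\le R\le\min\{L,d^2\}$. Then there is a $(\nu+4)$-local AQC on the same grid, with the same $k$, such that
\[
d_x\ge\frac{c\,d}{1+\log_qR}\quad\text{and}\quad d_z\ge c\,R(R+d).
\]
\end{theorem}

We lay chains of ancillas along the rows and columns of the grid. Each chain enforces one checksum, and an operator that puts a $Z$ anywhere along the chain adds a random term to that checksum. A logical operator crosses $\Omega(d)$ chains. It is unlikely to satisfy all their checksums unless it has many bit-flips or has phase-flips along many entire chains. The couplings are arranged so that, once a few data are fixed, the checksums are exactly independent.

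The use of random local Clifford operations against biased noise goes back to Dua \textit{et al.}~\cite{Dua24}. Long repetition-type chains appear in the optimal classical local codes of~\cite{Bas23,LWH23}.

\subsection{The Code}

By Lemma~\ref{lem:normal}, which does not change supports, we may assume that
\begin{equation}\label{eq:noZ}
S_0\text{ contains no nonzero $Z$-type vector.}
\end{equation}
In this section $d$, $\ell$, and $J$ refer to $S_0$. Let $\eps>0$ be a small constant, to be chosen in terms of $\nu$. Until the last step of the proof, $R$ is an integer with
\begin{equation}\label{eq:range}
R\le\min\{L,\eps d^2\}\quad\text{and}\quad m:=\min\{R,\ell\}\ge1/\eps .
\end{equation}

Partition $\{1,\dots,L\}$ into intervals with lengths in $[R,2R)$. A product of two such intervals is a \emph{cell}. A row or a column of a cell is a \emph{wire}. Every site lies on exactly two wires.

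The qudits of $S_0$ are the \emph{data qudits}. For each wire $w$, add a \emph{node qudit} $(v,w)$ at every site $v\in w$. Also add a \emph{link qudit} for every two consecutive sites $v,v'$ of $w$, and place it at $v$. Each site receives at most four new qudits.

Let $\partial$ be the matrix, with rows indexed by nodes and columns by links, that sends the link between $v$ and $v'$ on $w$ to $(v',w)-(v,w)$. It is injective, and the entries of $\partial u$ sum to zero along every wire. The entries of $\partial\tp y$ are the differences of consecutive entries of $y$ along the wires.

At each site $v$, choose two matrices over $\F_q$, uniformly and independently. The matrix $B_v$ has a row for each data qudit at $v$ and a column for each of the two nodes at $v$. The matrix $A_v$ is symmetric of size $2\times2$ and is indexed by these nodes. Put $A=\bigoplus_vA_v$ and $B=\bigoplus_vB_v$. With the qudits ordered as data, nodes, links, define
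\[
\Gamma=\begin{pmatrix}0&B&0\\ B\tp&A&\partial\\ 0&\partial\tp&0\end{pmatrix}.
\]

Since $\Gamma$ is symmetric, the map $(a|b)\mapsto(a+\Gamma b\,|\,b)$ preserves the form. It is implemented by a constant-depth circuit of gates that are diagonal in the $X$ basis. Let $S$ be the image under this map of the direct sum of $S_0$ with the group of all $Z$-type vectors on the new qudits.

The code $S$ has the same $k$ as $S_0$. The image of a generator of $S_0$ occupies the same sites as before. The image of a $Z$-type vector on one new qudit occupies at most two adjacent sites. Hence $S$ is $(\nu+4)$-local. Its logical operators are the vectors $(a|b)$ with $b=(z,y,u)$ and $a=(a_{\rm data},a_{\rm node},a_{\rm link})$, where
\begin{align}
a_{\rm data}&=x+By,\label{eq:data}\\
a_{\rm node}&=B\tp z+Ay+\partial u,\label{eq:node}\\
a_{\rm link}&=\partial\tp y,\label{eq:link}
\end{align}
the vector $(x|z)$ is a logical operator of $S_0$, and $y,u$ are arbitrary.

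\subsection{The Distances}

Call such a logical operator \emph{light} if
\[
\wt(a)\le s:=\frac{\eps d}{1+\log_qR}\quad\text{and}\quad\wt(b)\le\eps R(R+d).
\]
Its \emph{record} is the triple $(a,y,\gamma)$, where $\gamma=(x|z)+S_0$. Its \emph{footprint} is the set of cells that meet the support of $(a|b)$. A site $v$ is \emph{active} if $(z_v,y_v)\ne0$, where the subscript denotes restriction to the qudits at $v$. A wire is active if it contains an active site.

\begin{lemma}\label{lem:prob}
Fix a triple $(a,y,\gamma)$ and an integer $P$. The probability that $S$ has a logical operator with this record and exactly $P$ active wires is at most $q^{-P}$.
\end{lemma}
\begin{IEEEproof}
Condition on the matrices $B_v$ at the sites with $y_v\ne0$. Then~\eqref{eq:data} determines $x$. By~\eqref{eq:noZ}, at most one $z$ satisfies $(x|z)\in\gamma$. We may assume that this $z$ exists and gives exactly $P$ active wires, since otherwise the conditional probability is zero.

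Put $\xi_v=B_v\tp z_v+A_vy_v\in\F_q^2$. Its coordinates $\xi_{v,w}$ are indexed by the two wires through $v$. There are three cases.
\begin{itemize}
\item If $v$ is not active, then $\xi_v=0$.
\item If $y_v\ne0$, then $\xi_v$ is uniform, because $A_v\mapsto A_vy_v$ maps the symmetric matrices onto $\F_q^2$.
\item If $y_v=0$ and $z_v\ne0$, then $\xi_v$ is uniform, because $B_v$ has not been conditioned on.
\end{itemize}
The vectors $\xi_v$ are conditionally independent. Summing~\eqref{eq:node} along a wire $w$ eliminates $u$ and gives
\[
\sum_{v\in w}\xi_{v,w}=\sum_{v\in w}(a_{\rm node})_{v,w}.
\]
The right side is fixed. Different wires involve different coordinates $\xi_{v,w}$, so the left sides for the $P$ active wires are independent and uniform in $\F_q$.
\end{IEEEproof}

The next lemma involves no randomness. It says that there are far fewer than $q^P$ records to consider.

\begin{lemma}\label{lem:count}
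There is a constant $c_1$, depending only on $\nu$, such that the following holds for all sufficiently small $\eps$. Fix a set $\cK$ of cells and an integer $P$. Consider, over all choices of $A$ and $B$, the light logical operators with footprint $\cK$ and exactly $P$ active wires.
\begin{enumerate}[$i)$]
\item If there is one, then $|\cK|\le c_1\eps P$.
\item They have at most $q^{P/2}$ different records.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

The grid may be arbitrarily large in terms of $d$, so we finish with the Lov\'asz Local Lemma~\cite[Lemma 5.1.1]{AS16}. It states the following. Let each of finitely many events $\cB_i$ be mutually independent of all other events outside a family $N(i)$. If there are $\theta_i\in[0,1)$ with $\Pr[\cB_i]\le\theta_i\prod_{i'\in N(i)}(1-\theta_{i'})$ for all $i$, then with positive probability no $\cB_i$ occurs.

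\begin{IEEEproof}[Proof of Theorem~\ref{thm:wire}]
First assume~\eqref{eq:range}. Two cells are adjacent if they contain adjacent sites. For a nonempty connected set $\cK$ of cells, let $\cB_\cK$ be the event that $S$ has a light logical operator with footprint $\cK$.

Suppose that $S$ has a light logical operator. By Lemma~\ref{lem:local}~$i)$ applied to $S$, its restriction to some component of its support is again a light logical operator. So some $\cB_\cK$ occurs, and it suffices to avoid all these events.

Let $j=|\cK|$. For small enough $\eps$, Lemmas~\ref{lem:prob} and~\ref{lem:count} give
\[
\Pr[\cB_\cK]\le\sum_{P\ge j/(c_1\eps)}q^{-P/2}\le4\cdot2^{-j/(2c_1\eps)}\le384^{-j}.
\]
The event $\cB_\cK$ depends only on the matrices $A_v,B_v$ at sites in the cells of $\cK$, because $b$ is supported there. It is therefore mutually independent of the events $\cB_{\cK'}$ with $\cK'\cap\cK=\emptyset$.

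A cell has at most $8$ neighbors. By traversing a spanning tree, we see that it lies in at most $64^j$ connected sets of $j$ cells. Put $\theta_\cK=256^{-|\cK|}$. The sum of $\theta_{\cK'}$ over the connected sets containing a given cell is at most $\sum_{j\ge1}4^{-j}=1/3$. Hence
\[
\theta_\cK\prod_{\cK'\cap\cK\ne\emptyset}(1-\theta_{\cK'})\ge256^{-j}(2/3)^j=384^{-j}.
\]
By the Local Lemma, some choice of $A$ and $B$ leaves no light logical operator. That code has $d_x>s$ and $d_z>\eps R(R+d)$.

Now fix $\eps$, let $R$ be as in the theorem, and put $R'=\lfloor\eps R\rfloor$. If $\min\{R',\ell\}\ge1/\eps$, then $R'$ satisfies~\eqref{eq:range} and $\eps R/2\le R'\le R$. The theorem follows from the case just proved. Otherwise $R$ is bounded by a constant, since $R\le d^2$. Then $S_0$ itself, with $d_x=d_z=d$, satisfies the theorem for small $c$.
\end{IEEEproof}

\section{Bounds for Local AQCs}\label{sec:bounds}

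The first bound consists of the quantum and classical arguments of~\cite{BPT10}, applied to one code.

\begin{theorem}\label{thm:stab}
A $\nu$-local $[[n,k,d_z/d_x]]_q$-code with $d_x\le d_z$ satisfies
\[
n=\Omega\big(kd_x^2+k\sqrt{d_z}+d_z\big).
\]
\end{theorem}
\begin{IEEEproof}
There are $q^{2k}$ classes. If $\ell\ge2$, then Lemma~\ref{lem:local}~$iv)$, with $M$ the whole grid, gives $k\le\nu|J|=O(L^2/\ell^2)$. If $\ell<2$, then $d=O(1)$. In both cases
\begin{equation}\label{eq:bpt}
kd_x^2\le kd^2=O(n).
\end{equation}

By~\eqref{eq:ztype} there is a $Z$-type logical operator, so $d_z\le n$. Let $t=\lceil\sqrt{d_z/\nu}\,\rceil$. Each component of the complement of $\Sigma_t$ holds fewer than $d_z$ qudits. By Lemma~\ref{lem:local}~$i)$, a $Z$-type vector of $S^\perp$ that vanishes on $\Sigma_t$ therefore lies in $S$. Together with~\eqref{eq:ztype}, this gives $k\le\nu|\Sigma_t|\le2\nu L^2/t$.
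\end{IEEEproof}

CSS-like codes face a further obstruction. A $Z$-type operator can be moved onto $\Sigma_\ell$ without creating any bit-flips. The term $d_xd_z$ below is the logical operator tradeoff of Haah and Preskill~\cite{HP12} in this setting. The other term combines that argument with the one in~\cite{BPT10}.

\begin{theorem}\label{thm:css}
A $\nu$-local CSS-like $[[n,k,d_z/d_x]]_q$-code with $d_x\le d_z$ satisfies
\[
n=\Omega\big(kd_x^{3/2}d_z^{1/2}+d_xd_z\big).
\]
\end{theorem}
\begin{IEEEproof}
If $\ell<2$, then $d_x=O(1)$ and Theorem~\ref{thm:stab} applies. If $d_z\le8\nu\ell$, the claim follows from~\eqref{eq:bpt} and $d=O(L)$. In the remaining case, let $t$ be the largest positive multiple of $\ell$ with $8\nu t^2/\ell<d_z$. Then $t=\Theta(\sqrt{\ell d_z})$ and $\Sigma_t\subseteq\Sigma_\ell$. Let $M$ be the complement of $\Sigma_t$.

We first show that every $Z$-type $g\in S^\perp$ supported in $M$ lies in $S$. By Lemma~\ref{lem:local}~$i)$, we may assume that $g$ is supported in one component $M_0$ of $M$. Each component of $M_0\setminus\Sigma_\ell$ is correctable. For each of them, take the vector $h$ given by Lemma~\ref{lem:local}~$ii)$ and subtract its $Z$-part from $g$. These $Z$-parts lie in $S$ because $S$ is CSS-like. The result is a $Z$-type vector supported in $\Sigma_\ell\cap M_0^{+1}$. Its weight is at most
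\[
2\nu(t/\ell+1)(t+1)\le8\nu t^2/\ell<d_z,
\]
so it lies in $S$, and so does $g$.

Next let $(a|0)\in S^\perp$, and let $D$ be the group of restrictions to $M$ of the $X$-parts of elements of $S$. The dual of $D$ under the trace inner product consists of the vectors $b$ supported in $M$ with $(0|b)\in S^\perp$. We have just shown that these lie in $S$, so $a$ is orthogonal to them. Hence the restriction of $a$ to $M$ lies in $D$.

It follows that each of the $q^k$ classes containing an $X$-type vector contains one supported in $\Sigma_t$. Two such vectors that agree on $J$ are in the same class, by Lemma~\ref{lem:local}~$iv)$. The set $\Sigma_t$ consists of $2\lfloor L/t\rfloor$ grid lines, each with $O(L/\ell)$ sites of $J$. Thus
\[
0<k\le\nu|J\cap\Sigma_t|=O\big(\lfloor L/t\rfloor\cdot L/\ell\big).
\]
This forces $t\le L$ and $kt\ell=O(L^2)$. Since $\ell=\Omega(d_x)$, both terms of the bound follow.
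\end{IEEEproof}

\section{Nearly Optimal Local AQCs}\label{sec:good}

We apply Theorem~\ref{thm:wire} to surface codes. For every $q$ and $d$, the planar surface code~\cite{BK98,BB07} encodes one qudit in $d^2+(d-1)^2$ qudits with distance $d$. Its qudits sit at the points $(i,j)$ and $(i+\frac12,j+\frac12)$. Assigning both to the site $(i,j)$ makes it $2$-local on the $d\times d$ grid.

\begin{theorem}\label{thm:main}
For every prime power $q$ and all positive integers $k$ and $d_x\le d_z$, there is a $6$-local $[[n,k,d_z/d_x]]_q$-code with
\[
n=O\big(kd_x^2(1+\log_qd_x)^2+k\sqrt{d_z}+d_z\big).
\]
\end{theorem}
\begin{IEEEproof}
Let $K$ be a large absolute constant and put
\begin{align*}
d&=\big\lceil K\max\{d_x(1+\log_qd_x),\,d_z^{1/4}\}\big\rceil,\\
L&=\max\big\{d\lceil\sqrt k\,\rceil,\,\lceil K\sqrt{d_z}\,\rceil\big\}.
\end{align*}
Place $k$ disjoint surface codes of distance $d$ on the $L\times L$ grid. At every unused site, put one qudit in the state $|0\rangle$. Apply Theorem~\ref{thm:wire} with $\nu=2$ and $R=\min\{L,d^2\}$. The length is at most $6L^2$, which has the required order.

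Since $R\ge K\sqrt{d_z}$, the phase-flip distance is at least $cK^2d_z$. Write $d=t\,d_x(1+\log_qd_x)$, where $t\ge K$. Then
\[
1+\log_qR\le2(1+\log_qd)\le2(2+\log_2t)(1+\log_qd_x).
\]
So the bit-flip distance is at least $c\,t\,d_x/(4+2\log_2t)$. Both distances are as required when $K$ is large.
\end{IEEEproof}

By Theorem~\ref{thm:stab}, only the logarithm can possibly be improved. The length is optimal up to a constant factor when $q$ is at least a fixed positive power of $d_x$. For every $q$, it is also optimal up to a constant factor when $d_z\ge d_x^4(1+\log_qd_x)^4$.

\begin{example}
There are local qubit codes with parameters
\[
[[n,1,\Omega(n)/\Omega(\sqrt n/\log n)]]_2 .
\]
By Theorem~\ref{thm:css}, a local CSS-like code with $d_z=\Omega(n)$ has $d_x=O(1)$.
\end{example}

\begin{example}
There are local qubit codes with parameters
\[
[[n,\Omega(\sqrt n),\Omega(n)/\Omega(n^{1/4}/\log n)]]_2 .
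\]
Their $k$ and $d_z$ match the best classical codes in the plane. Their $d_x$ is within a logarithm of the best distance of a planar local stabilizer code with the same $k$.
\end{example}

\section{Failure Probability under Biased Noise}\label{sec:noise}

Let $q=2$. Each qubit suffers a bit-flip with probability $p_x$ and a phase-flip with probability $p_z$, all independently. Write $p_x=p_z^\lambda$ with $\lambda\ge1$. A decoder receives the exact syndrome of the error $f\in\F_2^{2n}$ and outputs a vector $f'$. It fails if $f+f'\notin S$.

\begin{theorem}\label{thm:noise}
There is an absolute constant $p_0\in(0,\frac12)$ such that the following hold whenever $p_z\le p_0$.
\begin{enumerate}[$i)$]
\item For every integer $L\ge\max\{2,\lambda\}$, there is a $6$-local code with $k=1$ on the $L\times L$ grid, together with a decoder, whose failure probability is at most $2n\,p_x^{\Omega(\sqrt n/(1+\log_2\lambda))}$.
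\item Every decoder of every $\nu$-local code fails with probability at least $\frac12p_x^{O(\sqrt n)}$.
\item Every decoder of every $\nu$-local CSS-like code fails with probability at least $\frac12p_x^{O(\sqrt{n/\lambda})}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Put $\omega(a|b)=\lambda\wt(a)+\wt(b)$, and let $\Delta$ be the minimum of $\omega$ over the logical operators. This is an effective distance in the sense of~\cite{Xu23,Dua24}. The error $f$ contains the support of a given vector $h\in\F_2^{2n}$ with probability $p_z^{\omega(h)}$.

For $i)$, apply Theorem~\ref{thm:wire} with $R=\lambda$ to the surface code of distance $L$. This gives
\[
\Delta\ge\min\{\lambda d_x,d_z\}\ge c\lambda L/(1+\log_2\lambda).
\]
We use the cluster argument of~\cite{KP13}. Let $f'$ minimize $\omega$ among the vectors with the observed syndrome. If decoding fails, then by Lemma~\ref{lem:local}~$i)$ the restriction $g$ of $f+f'$ to some component of its support is a logical operator. Minimality gives $\omega(f'+g)\ge\omega(f')$. The vectors $f$ and $f'$ are complementary on the nonzero coordinates of $g$, so the part of $f$ on these coordinates has $\omega$-weight at least $\omega(g)/2$.

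For a fixed $g$ with $t$ nonzero coordinates, this has probability at most $2^tp_z^{\omega(g)/2}\le2^tp_z^{t/4}p_z^{\Delta/4}$. A site and its neighbors carry at most $108$ coordinates, so there are at most $2n\cdot108^{2t}$ such connected $g$. Choose $p_0$ with $2\cdot108^2p_0^{1/4}\le\frac12$ and sum over $t\ge1$. The failure probability is at most $2n\,p_z^{\Delta/4}$, which proves $i)$.

For the lower bounds, take a logical operator $g$ with $\omega(g)=\Delta$. The errors $f$ and $f+g$ have the same syndrome, and no output is correct for both. Also $\Pr[f+g]\ge p_z^\Delta\Pr[f]$. Hence the failure probability is at least $p_z^\Delta$ times the success probability, and so it is at least $\frac12p_z^\Delta$.

In general $\Delta\le2\lambda d=O(\lambda\sqrt n)$, which gives $ii)$. For a CSS-like code, we may take $d_x$ and $d_z$ to be the least weights of $X$-type and $Z$-type logical operators. Theorem~\ref{thm:css}, with the two types exchanged if necessary, gives $d_xd_z=O(n)$. Thus $\Delta\le\min\{\lambda d_x,d_z\}=O(\sqrt{\lambda n})$, which gives $iii)$.
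\end{IEEEproof}

\section{Conclusion and Open Problems}\label{sec:conclude}

Table~\ref{table:comp} compares the two families of local codes. For general stabilizer codes, the costs of the two distances add, up to a logarithm. For CSS-like codes they multiply. In particular, with enough logical qudits, the phase-flip distance can be raised from $d_x$ to $d_x^4$ for only a polylogarithmic increase in length.

\begin{table}[h!]
\caption{Least Lengths of Planar Local AQCs for $q=2$}
\label{table:comp}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & $(d_z,d_x)$ & \textbf{CSS-like} & \textbf{Stabilizer}\\
\hline
$1$ & $(t^2,t)$ & $\Omega(t^3)$ & $O(t^2\log^2t)$\\
$1$ & $(t^3,t)$ & $\Omega(t^4)$ & $\Theta(t^3)$\\
$k\ge t^2$ & $(t^4,t)$ & $\Omega(kt^{7/2})$ & $O(kt^2\log^2t)$\\
\hline
\end{tabular}
\end{table}

We have not decided whether the logarithm is necessary for fixed $q$. It enters the proof at one point, when the positions of the bit-flips are counted.

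The construction is probabilistic, its constants are poor, and the decoder in Section~\ref{sec:noise} is not known to be efficient. Explicit couplings, fast decoders, and an analysis with faulty measurements would all be of interest. The corresponding problem in three and more dimensions is also open.

\section*{Appendix A: Proof of Lemma~\ref{lem:local}}

$i)$ A local generator meets at most one component of $M$. It is orthogonal to $g$, hence to each restriction.

$ii)$ Work in the space of vectors supported in $M$, and let $S|_M$ be the group of restrictions of elements of $S$. The dual of $S|_M$ in this space consists of the elements of $S^\perp$ supported in $M$. These lie in $S$, so they are orthogonal to $g$. Hence the restriction of $g$ lies in $S|_M$. Write it as the restriction of a sum of local generators, and discard the generators that miss $M$. The remaining sum is the required $h$.

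$iii)$ We show by induction on $t\le\ell$ that the sites in any $t\times t$ square of $\Z^2$ form a correctable set. Let $g\in S^\perp$ be supported in such a square. Its interior is empty or is a smaller square, so it is correctable. By $ii)$, the class of $g$ contains a vector supported on the outer ring. This vector is nonzero on at most $4t\nu<d$ qudits, so $g\in S$. A set of diameter less than $\ell$ fits in an $\ell\times\ell$ square. Since $k>0$, the whole grid is not correctable, and so $\ell<L$.

$iv)$ The components of $\Sigma_\ell\setminus J$ are segments of diameter less than $\ell$. So this set is correctable by $i)$ and $iii)$.

Now let $g\in S^\perp$ be supported in $M$. Every component $M'$ of the complement of $\Sigma_\ell$ is correctable, and $(M')^{+1}\subseteq M'\cup\Sigma_\ell$. Apply $ii)$ to each such $M'$ that meets $M$, and subtract the resulting vectors from $g$. This gives a vector in the class of $g$ that is supported in $\Sigma_\ell\cap M^{+\ell}$. Two such vectors that agree on $J$ are in the same class. There are at most $q^{2\nu|J\cap M^{+\ell}|}$ possible restrictions to $J$. \hfill$\blacksquare$

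\section*{Appendix B: Proof of Lemma~\ref{lem:count}}

Implied constants here do not depend on $\eps$. Put $j=|\cK|$. We use the following bound twice. If each of $j$ cells contains at most $N$ objects, where $N\ge1$, then the number of ways to select at most $t$ objects in total is at most
\begin{equation}\label{eq:select}
2^{j+t}N^t.\tag{B.1}
\end{equation}
Indeed, there are at most $2^{j+t}$ ways to decide how many are taken from each cell.

By~\eqref{eq:range}, we also have
\begin{equation}\label{eq:ratio}
(1+R/\ell)/m=O(\eps).\tag{B.2}
\end{equation}
If $m=R$, the left side is at most $2/m$. If $m=\ell$, it equals $1/\ell+R/\ell^2$, and $R\le\eps d^2\le64\nu^2\eps\ell^2$.

Take a light logical operator as in the lemma. Let $E$ be the set of sites where $a$ is nonzero, so that $|E|\le s$. Let $W$ be the union of $E$ and the set of active sites. Then $W$ lies in the cells of $\cK$. By~\eqref{eq:data}, the vector $(x|z)$ is supported in $W$.

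\smallskip
\emph{Step 1: There are many active wires.}
By Lemma~\ref{lem:local}~$i)$ and $iii)$, the restriction of $(x|z)$ to a component of $W$ of diameter less than $\ell$ lies in $S_0$. So $\gamma$ contains a vector supported on the components of diameter at least $\ell$. Since $\gamma\ne S_0$, there is such a component.

It meets at least $\ell$ rows or at least $\ell$ columns of the grid, hence at least $\ell$ wires. On the other hand, $W$ meets at most $P+2s$ wires. For small $\eps$ we have $s\le\eps d\le\ell/4$. Therefore
\begin{equation}\label{eq:P}
P\ge\ell/2,\qquad d=O(P),\qquad s=O(\eps P),\tag{B.3}
\end{equation}
and $W$ meets at most $2P$ wires.

\smallskip
\emph{Step 2: Large components lie near few bands.}
Subdivide each interval used to define the cells into subintervals with lengths in $[m,2m)$. This groups the parallel wires of each cell into \emph{bands} of between $m$ and $2m-1$ consecutive wires. Every wire belongs to one band, and a cell has at most $4R/m$ bands. Call a band \emph{busy} if at least $m/8$ of its wires meet $W$. There are at most $16P/m$ busy bands, and they lie in cells of $\cK$.

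Let $v$ lie in a component of $W$ of diameter at least $m-1$. We claim that $v$ is within distance $m$ of a busy band. Some site of the component is at distance at least $\lfloor m/2\rfloor$ from $v$. Follow a path in $W$ from $v$ to that site, and stop when the distance from $v$ first equals $\lfloor m/2\rfloor$. This path meets at least $m/2$ wires of one direction. It stays in a square of side at most $m+1$, which meets at most four bands of that direction. One of these bands is busy, and the claim follows.

\smallskip
\emph{Step 3: Small components contain a bit-flip.}
Let $W'$ be a component of $W$ of diameter less than $m-1$. Suppose that $W'\cap E=\emptyset$.

Assume that $y_{v,w}\ne0$ for some $v\in W'$, and let $v'$ be a neighbor of $v$ on $w$. Neither $v$ nor $v'$ is in $E$, since it would then lie in $W'\cap E$. By~\eqref{eq:link}, we get $y_{v',w}=y_{v,w}$, so $v'\in W'$. Repeating this puts all of $w$ in $W'$. That is impossible, because $w$ has diameter at least $R-1\ge m-1$.

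Thus $y$ and $a$ vanish on $W'$, and so does $x$ by~\eqref{eq:data}. The restriction of $(x|z)$ to $W'$ is then a $Z$-type element of $S_0$. It is zero by~\eqref{eq:noZ}. So $W'$ contains neither an active site nor a site of $E$, a contradiction.

\smallskip
\emph{Step 4: Proof of $i)$.}
If a cell misses $W$, then $a$, $z$, and $y$ vanish on it. By~\eqref{eq:node} and the injectivity of $\partial$ on each wire, so does $u$. Hence every cell of $\cK$ meets $W$.

By Steps 2 and 3, each site of $W$ is within distance $m\le R$ of a busy band or of $E$. Sites within distance $R$ lie in equal or adjacent cells. Therefore
\begin{equation}\label{eq:j}
j\le9(16P/m+s)=O(\eps P).\tag{B.4}
\end{equation}

\smallskip
\emph{Step 5: Counting $a$.}
A cell has at most $4R^2(\nu+4)$ qudits. Apply~\eqref{eq:select} to pairs consisting of a qudit and a nonzero value. By the definition of $s$, together with~\eqref{eq:P} and~\eqref{eq:j}, the number of possible $a$ is at most
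\[
2^{j+s}\big(4R^2(\nu+4)q\big)^s\le q^{O(j+s(1+\log_qR))}=q^{O(\eps P)}.
\]

\smallskip
\emph{Step 6: Counting $y$, given $a$.}
By~\eqref{eq:link}, the vector $y$ is determined by its value at the first site of each wire. The wires that meet $E$ contribute at most $q^{2s}$ choices. On every other wire $y$ is constant. Call such a wire \emph{full} if this constant is nonzero.

A full wire contributes at least $R$ to $\wt(b)$, so there are at most $\eps(R+d)$ full wires. A full wire also makes all perpendicular wires of its cell active, and there are at least $R$ of these. This has two consequences. First, if there is a full wire, then $P\ge R$. So by~\eqref{eq:P} the number of full wires is always $O(\eps P)$. Second, at most $P/R$ cells contain a full wire, and these cells have at most $4P$ wires altogether.

Choose these cells, then the full wires, and then their values. The number of possible $y$ is at most
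\[
q^{2s}\,2^j\sum_{i\le O(\eps P)}\binom{4P}{i}q^i\le q^{O(\eps\log(1/\eps)P)}.
\]

\smallskip
\emph{Step 7: Counting $\gamma$.}
Note that $\log_2(8R/m)=O(1+R/\ell)$. By~\eqref{eq:select},~\eqref{eq:ratio}, and~\eqref{eq:j}, the number of possible sets of busy bands is at most
\[
2^j(8R/m)^{16P/m}\le q^{O(\eps P)}.
\]
Fix one such set, and let $M$ be the set of sites within distance $m$ of its bands. By Steps 1 and 2, the class $\gamma$ contains a vector supported in $M$.

The set $M^{+\ell}$ is covered by at most $16P/m$ rectangles with sides at most $6\ell$ and $2R+4\ell$. Each contains $O(1+R/\ell)$ sites of $J$. By~\eqref{eq:ratio}, we get $|J\cap M^{+\ell}|=O(\eps P)$. Lemma~\ref{lem:local}~$iv)$ now leaves at most $q^{O(\eps P)}$ choices for $\gamma$.

\smallskip
None of the lists in Steps 5--7 depends on $A$ or $B$. Together they contain at most $q^{O(\eps\log(1/\eps)P)}$ records. This is at most $q^{P/2}$ for small $\eps$, which proves $ii)$. \hfill$\blacksquare$

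\end{document}
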